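\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Wronskian Lie algebras and the standard identity of degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

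\begin{document}

\begin{abstract}
A commutative algebra with a derivation is a Lie algebra for the Wronskian bracket $[a,b]=ab'-a'b$, and it satisfies the standard Lie identity of degree five. It is an old problem whether every Lie algebra satisfying this identity embeds in such an algebra. Razmyslov (1985) proved this for simple algebras and Pogudin--Razmyslov (2016) for semiprime ones. We show, in characteristic zero, that the answer is negative: there is a nilpotent counterexample with two generators, and the embeddable algebras cannot be defined by finitely many first-order axioms. On the other hand, we prove that the embedding exists whenever the derived algebra has trivial centraliser.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the embedding problem for Lie algebras of vector fields which are all proportional to a single derivation. If $D$ is a derivation of a commutative algebra $\A$, then $[aD,bD]=(ab'-a'b)D$, where $a'=D(a)$. We call a Lie algebra \emph{special} if it embeds in some $\A$ endowed with this bracket. The model is the Lie algebra $W_1$ of polynomial vector fields on the line. Throughout, the ground field $\K$ has characteristic zero.

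It has been known since the 1970s that $W_1$, and hence every special Lie algebra, satisfies the standard identity of degree five
\begin{equation}\label{eq:st5}
\sum_{\sigma\in\mathfrak{S}_4}\operatorname{sgn}(\sigma)\,[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},y]]]]=0;
\end{equation}
see the introduction of \cite{DPWZ} for the history. The \emph{embedding problem} asks whether this necessary condition is sufficient. Razmyslov \cite{Raz} proved that it is sufficient for simple Lie algebras. Pogudin and Razmyslov \cite{PR}, who record the general question as a long-standing problem, extended this to prime and semiprime algebras. Poinsot \cite{Poi} studied the question by means of a universal object, the Wronskian envelope.

A positive answer would imply that all identities of $W_1$ follow from \eqref{eq:st5}. This weaker statement, a conjecture of Kirillov--Ovsienko--Udalova and of Razmyslov, has just been proved by Dotsenko, Petukhov, Wang and Zhang \cite{DPWZ}, who report an independent proof by Hao and Chen. It says that the \emph{free} algebras of the variety defined by \eqref{eq:st5} are special. What is left of the embedding problem is therefore whether quotients of special Lie algebras are special.

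In this paper we answer this question in the negative. We construct a nilpotent Lie algebra of class $8$, with two generators, which satisfies all identities of $W_1$ and is not special, see Theorem \ref{thm:counter}. The same algebra does not embed in the commutator algebra of any Novikov algebra. The method is the one introduced by Cohn \cite{Cohn} for Jordan algebras: we compare a Lie ideal with the differential ideal that it generates.

The defect cannot be repaired by adding finitely many conditions to \eqref{eq:st5}. For every $m$ we construct a finite-dimensional Lie algebra which is not special, although all its subalgebras with $m$ generators are special, see Theorem \ref{thm:axioms} and Corollary \ref{cor:axioms}. The proof uses the action of formal changes of coordinate on differential polynomials, a tool which goes back to Feigin--Fuchs \cite{FF} and Molev \cite{Mol}.

We then show that the obstruction is always of a nilpotent nature. If $L$ satisfies \eqref{eq:st5}, any element of $L$ which is killed by all morphisms to special Lie algebras is killed by a power of $\ad[L,L]$. In particular, $L$ is special as soon as the centraliser of $[L,L]$ is zero, see Theorem \ref{thm:positive}. This contains the theorem of \cite{PR}, and it applies to algebras with nonzero abelian ideals, for instance to all perfect algebras with trivial centre. This last part relies on the integrability algebra of \cite{DPWZ} and on the two main theorems of that paper. The negative results do not depend on \cite{DPWZ}.

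\medskip
The plan of the paper is the following.

In Section \ref{sec:wronskian} we recall the equivalent definitions of a special Lie algebra and collect some identities for differential polynomials.

In Section \ref{sec:counter} we construct the counterexample.

In Section \ref{sec:axioms} we prove a criterion for a nilpotent Lie algebra to be special, see Proposition \ref{prop:criterion}, and we deduce the absence of a finite set of axioms.

In Section \ref{sec:positive} we construct an operator which lowers the degree in the integrability algebra, see Proposition \ref{prop:lowering}, and we prove the embedding theorem.

\section{Wronskian Lie algebras and differential polynomials}\label{sec:wronskian}

\subsection{Special Lie algebras}
A \emph{differential algebra} $(\A,D)$ is a commutative associative unital $\K$-algebra with a derivation $D:a\mapsto a'$. Its \emph{Wronskian Lie algebra} is the space $\A$ with the bracket
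\[
[a,b]:=ab'-a'b.
\]

\begin{definition}
A Lie algebra $L$ is \textbf{special} if it embeds in a Wronskian Lie algebra. We denote by $\kk(L)$ the intersection of the kernels of all morphisms from $L$ to Wronskian Lie algebras.
\end{definition}

A product of differential algebras is a differential algebra, so $L$ is special if and only if $\kk(L)=0$. The word ``special'' is not used here in its other meaning, that of a Lie subalgebra of an associative PI algebra.

Recall that a \emph{Novikov algebra} is a left pre-Lie algebra such that $(a\triangleright b)\triangleright c=(a\triangleright c)\triangleright b$.

\begin{lemma}\label{lem:equiv}
For a Lie algebra $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is special;
\item $L$ embeds in the Lie algebra $\A D\subset\Der(\A)$ of special derivations of some differential algebra $(\A,D)$;
\item $L$ embeds in the commutator algebra of a Novikov algebra.
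\end{enumerate}
\end{lemma}
\begin{proof}
The map $a\mapsto aD$ is a morphism of Lie algebras. It becomes injective if we replace $\A$ by $\A[t]$ with $t'=1$, so (1) implies (2). Its kernel is an ideal of $\A$ which is stable under $D$: if $ab'=0$ for all $b$, then $a'b'=(ab')'-ab''=0$. Thus $\A D$ is the Wronskian Lie algebra of a quotient of $\A$, and (2) implies (1).

The product $a\triangleright b=ab'$ is a Novikov product whose commutator is the Wronskian bracket. By \cite{BCZ}, every Novikov algebra embeds in a differential algebra with this product. Hence (1) and (3) are equivalent.
\end{proof}

\subsection{The free objects}
For a set $X$, let $\K\{X\}$ be the algebra of polynomials in the variables $x^{(j)}$, for $x\in X$ and $j\geq0$, with $Dx^{(j)}=x^{(j+1)}$. We grade it by $\deg x^{(j)}=1$. Let
\[
F=F(X)=\bigoplus_{d\geq1}F_d
\]
be the Lie subalgebra of $\K\{X\}$ generated by $X$, and put $F_{\geq d}:=\bigoplus_{i\geq d}F_i$.

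A differential polynomial which vanishes on all tuples of elements of $\K[t]$ is zero. Therefore $F$ and all its quotients satisfy all identities of $W_1$, and in particular \eqref{eq:st5}.

For $I\subset\K\{X\}$, we denote by $\la I\ra$ the differential ideal generated by $I$. The following is the analogue of Cohn's criterion \cite{Cohn}.

\begin{lemma}\label{lem:cohn}
If $I$ is a Lie ideal of $F$, then $\kk(F/I)=(F\cap\la I\ra)/I$.
\end{lemma}
\begin{proof}
The kernel of the morphism $F/I\to\K\{X\}/\la I\ra$ is $(F\cap\la I\ra)/I$. Given any morphism $F/I\to\A$ to a Wronskian Lie algebra, extend its values on $X$ to a morphism of differential algebras $\K\{X\}\to\A$. This extension agrees with the given morphism on $F$. Hence it kills $I$, and therefore $\la I\ra$.
\end{proof}

\subsection{The Wronskian of three elements}
In every differential algebra we have
\begin{equation}\label{eq:double}
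[v,[w,r]]=vw\,r''-v'w\,r'+(v'w'-vw'')\,r.
\end{equation}
Setting $u:=[x,y]$, we define
\begin{equation}\label{eq:W}
W(x,y,z):=\det\begin{pmatrix}x&y&z\\x'&y'&z'\\x''&y''&z''\end{pmatrix}=uz''-u'z'+(x'y''-x''y')z.
\end{equation}
Sums over the cyclic permutations of $(x,y,z)$ are expansions of determinants, and we obtain
\begin{equation}\label{eq:cyc}
\sum_{\cyc}uz=\sum_{\cyc}uz'=\sum_{\cyc}u'z=0,\qquad \sum_{\cyc}uz''=-\sum_{\cyc}u'z'=W(x,y,z).
\end{equation}

\begin{lemma}\label{lem:W}
With $W=W(x,y,z)$, the following identities hold in every differential algebra:
\begin{align}
Wp&=-\tfrac12\sum_{\cyc}[[x,y],[z,p]],\label{eq:Wp}\\
W'pq&=\tfrac12\big([p,Wq]+[q,Wp]\big),\label{eq:Wpq}\\
[[a,b],[c,d]]&=W(a,b,d)\,c-W(a,b,c)\,d.\label{eq:second}
\end{align}
In particular, if $x,y,z,p,q\in F$, then $Wp$ and $W'pq$ belong to $F$.
\end{lemma}
\begin{proof}
The first identity follows from \eqref{eq:double} and \eqref{eq:cyc}, and the second from $[p,Wq]=W[p,q]+W'pq$. By \eqref{eq:W}, with $u=[a,b]$, the right-hand side of \eqref{eq:second} equals $u(cd''-c''d)-u'(cd'-c'd)=[u,[c,d]]$.
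\end{proof}

\section{A Lie algebra which is not special}\label{sec:counter}

\subsection{An exceptional Lie element}
We introduce the symmetric bilinear expression
\[
K(v,w):=v'w'-vw''-v''w,\qquad K(v):=K(v,v).
\]
On the vector fields of degree at most two it is a multiple of the Killing form of $\mathfrak{sl}_2$. Multiplication by $K(v)$ does not preserve $F$, but a certain combination of two such products does belong to $F$.

\begin{lemma}\label{lem:exceptional}
Let $a,c,x,y,z\in F$ and $\Omega:=W(x,y,z)'$. Then
\[
K(c)\,\Omega a^2-K(a)\,\Omega c^2\in F.
\]
\end{lemma}
\begin{proof}
With $u=[a,c]$ we have
\begin{align*}
K(c)a^2-K(a)c^2&=(a^2c'^2-a'^2c^2)-2ac\,(ac''-a''c)\\
&=u\,(ac)'-2ac\,u'=c\,[u,a]+a\,[u,c].
\end{align*}
We multiply by $\Omega$ and apply \eqref{eq:Wpq} to each of the two terms.
\end{proof}

\subsection{The counterexample}
We take $X=\{a,c\}$ and $\Omega:=W(a,c,[a,c])'$. By Lemma \ref{lem:W}, the polynomials
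\[
r_1:=\Omega a^2,\qquad r_2:=\Omega c^2
\]
belong to $F_6$.

\begin{theorem}\label{thm:counter}
Let $I$ be the Lie ideal of $F(a,c)$ generated by $r_1$, $r_2$ and $F_{\geq9}$. Then $F/I$ is a finite-dimensional nilpotent Lie algebra of class $8$ which satisfies all identities of $W_1$, in particular \eqref{eq:st5}, and which is not special.
\end{theorem}
\begin{proof}
The element
\[
\zeta:=K(c)\,r_1-K(a)\,r_2
\]
belongs to $\la I\ra$, and it belongs to $F_8$ by Lemma \ref{lem:exceptional}. By Lemma \ref{lem:cohn} it is enough to prove that $\zeta\notin I$.

The ideal $I$ is graded by the degrees in $a$ and in $c$. The bidegrees of $r_1$, $r_2$ and $\zeta$ are $(4,2)$, $(2,4)$ and $(4,4)$. So if $\zeta\in I$, there exist $\alpha,\beta\in\K$ such that
\begin{equation}\label{eq:alphabeta}
\zeta=\alpha\,[c,[c,r_1]]+\beta\,[a,[a,r_2]].
\end{equation}
We apply the morphism of differential algebras $\K\{a,c\}\to\K\{c\}$ which sends $a$ to $1$. It sends $\Omega$ to
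\[
\omega:=(c'c'''-c''^2)'=c'c^{(4)}-c''c'''.
\]
By \eqref{eq:double}, equation \eqref{eq:alphabeta} becomes
\begin{align*}
(c'^2-2cc'')\,\omega={}&\alpha\big(c^2\omega''-cc'\omega'+(c'^2-cc'')\,\omega\big)\\
&+\beta\big(c^2\omega''+4cc'\omega'+2(c'^2+cc'')\,\omega\big).
\end{align*}
The highest derivatives of $c$ occurring in $\omega,\omega',\omega''$ have orders $4,5,6$. Hence these three polynomials are linearly independent over $\K[c,c',c'']$. The coefficients of $\omega''$ and $\omega'$ give $\alpha+\beta=0$ and $-\alpha+4\beta=0$. Thus $\alpha=\beta=0$, which is absurd since the left-hand side is not zero.
\end{proof}

\begin{remark}{\rm
The algebra $F/F_{\geq9}$ is special, since it embeds in the quotient of $\K\{a,c\}$ by the polynomials of degree at least $9$. So special Lie algebras do not form a variety, even among nilpotent algebras with two generators.
}\end{remark}

\section{The absence of a finite set of axioms}\label{sec:axioms}

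The proof of Theorem \ref{thm:counter} rests on the relation $c^2r_1-a^2r_2=0$. We now show that, for ideals concentrated in the last three degrees, relations of this kind are the only possible obstruction. We then construct an obstruction which involves arbitrarily many generators.

\subsection{Changes of coordinate}
We define derivations $E_0,E_1,E_2$ of $\K\{X\}$ by
\begin{gather*}
E_0x^{(j)}=(j-1)\,x^{(j)},\qquad E_1x^{(j)}=j(j-3)\,x^{(j-1)},\\
E_2x^{(j)}=j(j-1)(j-5)\,x^{(j-2)}.
\end{gather*}
They describe the action of $t\partial_t$, $t^2\partial_t$ and $t^3\partial_t$ on the jets at $t=0$ of a vector field; compare \cite{FF,Mol}. On the variables $x^{(j)}$ one checks that
\begin{equation}\label{eq:comm}
[E_0,D]=D,\qquad [E_1,D]=2E_0,\qquad [E_2,D]=3E_1,\qquad [E_0,E_1]=-E_1.
\end{equation}

\begin{lemma}\label{lem:invariant}
Every $f\in F$ satisfies $E_0f=-f$ and $E_1f=E_2f=0$. Moreover, for $v,w\in X$ we have $E_1K(v,w)=0$ and $E_2K(v,w)=12\,vw$.
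\end{lemma}
\begin{proof}
The first assertion holds on $X$. If it holds for $p$ and $q$, then \eqref{eq:comm} gives $E_0p'=0$, $E_1p'=-2p$ and $E_2p'=0$, and similarly for $q$. Hence it holds for $pq'-p'q$. The second assertion follows from $E_1v'=-2v$, $E_1v''=-2v'$, $E_2v'=0$ and $E_2v''=-6v$.
\end{proof}

\subsection{A criterion for nilpotent algebras}
Let $V:=F_1$. We identify $\Sym^2V$ with the space of quadratic forms in the undifferentiated variables, and we extend $K$ to a linear map on $\Sym^2V$ by $vw\mapsto K(v,w)$. We denote this map by $\widehat K$.

\begin{prop}\label{prop:criterion}
Let $J$ be a subspace of $F_d\oplus F_{d+1}\oplus F_{d+2}$, and let $R_J$ be its projection to $F_d$. Let $I$ be the Lie ideal generated by $J$ and $F_{\geq d+3}$. If the multiplication map
\[
\Sym^2V\otimes R_J\longrightarrow\K\{X\}
\]
is injective, then $F/I$ is special.
\end{prop}
\begin{proof}
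Let $Y$ be a set of new variables, indexed by a basis of $J$. Let $\cN\subset\K\{X\sqcup Y\}$ be the space of polynomials which have degree one in $Y$ and degree at most two in $X$. Replacing each $y\in Y$ by the corresponding element of $J$ gives a map
\[
\mu:\cN\longrightarrow\K\{X\}/\K\{X\}_{\geq d+3},
\]
whose image is the image of $\la I\ra$. By Lemma \ref{lem:invariant} and \eqref{eq:comm}, $\mu$ commutes with $D,E_0,E_1,E_2$.

Let $f\in F\cap\la I\ra$. By Lemma \ref{lem:cohn} we have to show that $f\in I$. We choose $\Phi\in\cN$ such that $\mu(\Phi)$ is the class of $f$. Since $E_0$ is diagonalisable, we may assume that $E_0\Phi=-\Phi$. This means that each monomial of $\Phi$ of degree $i$ in $X$ contains exactly $i$ derivatives. In particular $E_1^3\Phi=0$.

We now apply the usual projection onto lowest weight vectors for $\mathfrak{sl}_2$:
\[
\Psi:=\Phi+\tfrac14DE_1\Phi+\tfrac1{40}D^2E_1^2\Phi.
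\]
By \eqref{eq:comm} we have
\[
E_1DE_1\Phi=DE_1^2\Phi-4E_1\Phi,\qquad E_1D^2E_1^2\Phi=-10\,DE_1^2\Phi.
\]
Hence $E_1\Psi=0$. Moreover $E_0\Psi=-\Psi$, and $\mu(\Psi)=\mu(\Phi)$ because $E_1f=0$.

The elements of $\cN$ such that $E_0\Psi=-\Psi$ and $E_1\Psi=0$ are spanned by
\begin{equation}\label{eq:primary}
y,\qquad [v,y],\qquad [v,[w,y]],\qquad K(v,w)\,y\qquad(v,w\in X,\ y\in Y).
\end{equation}
This is clear in degrees $0$ and $1$ in $X$. In degree $2$, fix $v\neq w$ and $y$. Then $E_1$ maps the six-dimensional space spanned by the monomials with two derivatives onto the three-dimensional space spanned by those with one derivative. Its kernel contains $[v,[w,y]]$, $[w,[v,y]]$ and $K(v,w)y$, which are independent by \eqref{eq:double}. For $v=w$ the two dimensions are four and two, and the kernel is spanned by $[v,[v,y]]$ and $K(v)y$.

We can thus write
\[
\Psi=\Lambda+\sum_{y\in Y}\widehat K(q_y)\,y,\qquad q_y\in\Sym^2V,
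\]
where $\Lambda$ is a combination of the first three kinds of elements in \eqref{eq:primary}. Let $r_y\in R_J$ be the component of degree $d$ of the element of $J$ which corresponds to $y$. By Lemma \ref{lem:invariant},
\[
0=E_2\,\mu(\Psi)=\mu(E_2\Psi)=12\sum_yq_yr_y
\]
modulo terms of degree at least $d+3$. The last sum is homogeneous of degree $d+2$, so it is zero. By the hypothesis, $\sum_yq_y\otimes r_y=0$, and therefore $\mu(\Psi-\Lambda)=\sum_y\widehat K(q_y)r_y=0$. Hence $f$ is congruent modulo $F_{\geq d+3}$ to an element of the Lie ideal generated by $J$, so $f\in I$.
\end{proof}

\subsection{A cyclic family of relations}
We fix $n\geq2$ and take $X=\{a_i,x_i,y_i,z_i:\ i\in\Z/n\}$. We set
\[
\Omega_i:=W(x_i,y_i,z_i)',\qquad r_i:=\Omega_i\,a_i^2-\Omega_{i+1}\,a_{i+2}^2.
\]
By Lemma \ref{lem:W}, the $r_i$ belong to $F_5$. Let $R$ be their span, let $I_n$ be the Lie ideal generated by $R$ and $F_{\geq8}$, and let $L_n:=F/I_n$.

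The highest derivative of $x_i$ in $\Omega_i^{(k)}$ is $x_i^{(k+3)}$, with coefficient $[y_i,z_i]$. Therefore the polynomials $\Omega_i,\Omega_i',\Omega_i''$, for $i\in\Z/n$, are linearly independent over the algebra generated by the derivatives of order at most two of the elements of $X$. We shall compare their coefficients in what follows.

\begin{lemma}\label{lem:syzygy}
Let $q_i\in\Sym^2V$. The following are equivalent:
\begin{enumerate}
\item $\sum_iq_ir_i=0$;
\item $q_i\,a_i^2=q_{i-1}\,a_{i+1}^2$ for all $i$;
\item there exists $\lambda\in\K$ such that $q_i=\lambda a_{i+1}^2$ for all $i$.
\end{enumerate}
In particular, the multiplication map is injective on $\Sym^2V\otimes R'$ for every proper subspace $R'$ of $R$, and $\dim R=n$.
\end{lemma}
\begin{proof}
Condition (2) expresses the vanishing of the coefficient of $\Omega_i$ in $\sum_iq_ir_i$. It forces $q_i=\lambda_ia_{i+1}^2$ and $q_{i-1}=\lambda_ia_i^2$ for some $\lambda_i\in\K$, whence $\lambda_{i-1}=\lambda_i$. This proves the equivalences. A linear relation between the $r_i$, multiplied by $x_0^2$, would contradict (3), so $\dim R=n$. Finally, the forms $a_{i+1}^2$ are independent, so $\sum_ia_{i+1}^2\otimes r_i$ lies in $\Sym^2V\otimes R'$ only if $R'=R$.
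\end{proof}

\begin{lemma}\label{lem:Ln}
The Lie algebra $L_n$ is not special.
\end{lemma}
\begin{proof}
The element
\[
\zeta:=\sum_iK(a_{i+1})\,r_i=\sum_i\Omega_i\big(K(a_{i+1})a_i^2-K(a_i)a_{i+1}^2\big)
\]
is nonzero and belongs to $\la I_n\ra$. It belongs to $F_7$ by Lemma \ref{lem:exceptional}. Suppose that $\zeta\in I_n$. Then $\zeta=\sum_i\Lambda_ir_i$, where each $\Lambda_i$ is a combination of the operators $\ad v\,\ad w$ with $v,w\in X$. We split $\Lambda_i$ into its symmetric and antisymmetric parts in $(v,w)$. By \eqref{eq:double},
\[
\Lambda_i=q_iD^2+\big(w_i-\tfrac12q_i'\big)D+(\text{a term of order zero}),
\]
where $q_i\in\Sym^2V$ and $w_i\in F_2$. If $q_i=w_i=0$, then $\Lambda_i=0$.

The coefficients of $\Omega_i'$ and $\Omega_i''$ in $\zeta$ vanish. The coefficient of $\Omega_i''$ gives $q_ia_i^2=q_{i-1}a_{i+1}^2$, so that $q_i=\lambda a_{i+1}^2$ by Lemma \ref{lem:syzygy}. With $a=a_i$ and $c=a_{i+1}$, the coefficient of $\Omega_i'$ then gives
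\[
w_i\,a^2-w_{i-1}\,c^2=5\lambda\,ac\,(ac'-a'c).
\]
No element of $F_2$ contains the monomial $aa'$. Hence $aa'c^2$ does not occur on the left, and $\lambda=0$. It follows that $c^2$ divides $w_i$. But each monomial of $w_i$ has only one undifferentiated factor, so $w_i=0$. Thus $\zeta=0$, a contradiction. We conclude by Lemma \ref{lem:cohn}.
\end{proof}

\begin{theorem}\label{thm:axioms}
Let $m\geq1$ and $n>m+m^2+\cdots+m^7$. The finite-dimensional nilpotent Lie algebra $L_n$ satisfies all identities of $W_1$ and is not special, but all its subalgebras with at most $m$ generators are special.
\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:Ln}, only the last assertion remains to be proved. Let $H\subset L_n$ have $m$ generators. We lift them to $\overline F:=F/F_{\geq8}$, where they generate a subalgebra $\widetilde H$. Since $\overline F$ is nilpotent of class at most $7$, we have $\dim\widetilde H<n$.

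Let $\overline I_n$ be the image of $I_n$ in $\overline F$, and let $J:=\widetilde H\cap\overline I_n$. We view $J$ as a subspace of $F_5\oplus F_6\oplus F_7$. Its projection $R_J$ to $F_5$ is contained in $R$ and has dimension less than $n$.

Let $I$ be the Lie ideal generated by $J$ and $F_{\geq8}$. By Lemma \ref{lem:syzygy} and Proposition \ref{prop:criterion}, the algebra $F/I$ is special. Since $J\subset I\subset I_n$, the kernel of $\widetilde H\to F/I$ is exactly $J$. Therefore $H\cong\widetilde H/J$ embeds in $F/I$.
\end{proof}

\begin{corollary}\label{cor:axioms}
Within the class of Lie algebras over $\K$, the special algebras cannot be defined by quasi-identities in a bounded number of variables, nor by finitely many first-order sentences.
\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem \ref{thm:axioms}. For the second, let $L$ be a non-principal ultraproduct of the $L_n$. The class of special algebras is closed under subalgebras and ultraproducts. A subalgebra of $L$ with $m$ generators embeds in an ultraproduct of subalgebras of the $L_n$ with $m$ generators, so it is special. Since $L$ embeds in an ultraproduct of its finitely generated subalgebras, $L$ is special. If a first-order sentence defined the special algebras, it would fail in every $L_n$ and hold in $L$, contradicting \L o\'s's theorem.
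\end{proof}

\section{The embedding theorem}\label{sec:positive}

In this section $L$ is a Lie algebra satisfying \eqref{eq:st5}, and we write $L':=[L,L]$ and $L'':=[L',L']$.

\subsection{The integrability algebra}
Following \cite[\S3]{DPWZ}, for any Lie algebra $\mathfrak g$ we consider the graded quotient of the symmetric algebra
\[
\cS(\mathfrak g):=\Sym(\mathfrak g)\big/\big(a\cdot[b,c]+b\cdot[c,a]+c\cdot[a,b]:\ a,b,c\in\mathfrak g\big).
\]
We have $\cS^1(\mathfrak g)=\mathfrak g$. For $w\in\mathfrak g$, the map $\ad w$ extends to a derivation of $\cS(\mathfrak g)$, which we denote by $\partial_w$. We write $\cS^p:=\cS^p(L)$.

Let $\Lie(X)$ be the free Lie algebra on a countably infinite set $X$. The natural map $\Lie(X)\to\K\{X\}$ extends to a morphism of commutative algebras $\Sym(\Lie(X))\to\K\{X\}$. We call the image of an element its \emph{coefficient}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{DPWZ}}]\label{thm:DPWZ}
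Let $f\in\Sym^p(\Lie(X))$ be a multilinear element with zero coefficient. If $p=1$, then $f$ is a consequence of \eqref{eq:st5}. If $p\geq2$, then the image of $f$ in $\cS^p(\Lie(X))$ is zero.
\end{theorem}

Thus a multilinear identity between products of $p\geq1$ Lie polynomials holds in $\cS^p$ as soon as it holds for the coefficients. We shall use the following consequence.

\begin{lemma}\label{lem:transfer}
Let $n,p\geq1$ and let $\Psi(e_1,\ldots,e_n;x_1,\ldots,x_m)\in\Sym^p(\Lie(X))$ be multilinear. Suppose that its coefficient is $P(e_1\cdots e_n)$, where $P$ is a linear differential operator with coefficients in $\K\{x_1,\ldots,x_m\}$. Then, for any choice of $x_1,\ldots,x_m$ in $L$, the formula $e_1\cdots e_n\mapsto\Psi$ defines a linear map $\cS^n\to\cS^p$.
\end{lemma}
\begin{proof}
We have to check that $\Psi$ is symmetric in the $e_i$ and, if $n\geq2$, that $\sum_{\cyc}\Psi(a,[b,c],e_3,\ldots,e_n;x_1,\ldots,x_m)=0$. Both properties hold for the coefficients, the second one by \eqref{eq:cyc}. So they hold in $\cS^p$.
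\end{proof}

For $x,y,z\in L$, formula \eqref{eq:Wp} defines an operator $W(x,y,z)$ on $L$. By Lemma \ref{lem:transfer} it acts on each $\cS^p$, $p\geq1$, and it can be applied to any one of the factors of a product. By \eqref{eq:second}, every element of $L''$ is a sum of elements $W(x,y,z)e$ with $x,y,z,e\in L$.

The next lemma uses the affine charts of the integrability algebra which are considered in \cite[\S3]{DPWZ}.

\begin{lemma}\label{lem:torsion}
For every $\zeta\in\kk(L)$ there exists $N\geq1$ such that $\zeta\cdot\cS^N=0$.
\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the free product of $L$ with a one-dimensional Lie algebra $\K e$. The derivation $\partial_e$ descends to $\A:=\cS(\mathfrak g)/(e-1)$. The defining relation for the triple $(e,a,b)$ gives, in $\A$,
\[
[a,b]=a\,\partial_eb-b\,\partial_ea.
\]
So $L\to\A$ is a morphism to a Wronskian Lie algebra, and it kills $\zeta$. We write $\zeta=(e-1)g$ in $\cS(\mathfrak g)$. Comparing homogeneous components, we find that $e^N\zeta=0$ for some $N\geq1$. We may now specialise $e$ to any element of $L$. Since the $N$-th powers of elements of $L$ span $\cS^N$, the lemma follows.
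\end{proof}

\subsection{A lowering operator}

\begin{prop}\label{prop:lowering}
For $p\geq1$ and $x,y\in L$, there is a linear map $B_{x,y}:\cS^{p+1}\to\cS^p$ such that, with $u=[x,y]$,
\begin{equation}\label{eq:key}
B_{x,y}(\tau\cdot w)=\partial_u\partial_w\tau+(p+1)\,\partial_{[u,w]}\tau+(p+1)^2\,W(x,y,w)\,\tau
\end{equation}
for all $\tau\in\cS^p$ and $w\in L$.
\end{prop}
\begin{proof}
We put $n=p+1$ and consider the element of $\Sym^p(\Lie(X))$
\[
\Psi:=\sum_{i<j}\big([e_i,[e_j,u]]+[e_j,[e_i,u]]\big)\prod_{k\neq i,j}e_k+n\sum_iW(x,y,e_i)\prod_{k\neq i}e_k.
\]
In the second sum $W(x,y,e_i)$ is applied, by means of \eqref{eq:Wp}, to the first of the remaining factors.

To compute the coefficient of $\Psi$, we set
\[
\sigma:=e_1\cdots e_n,\qquad \theta:=\sum_ie_i''\prod_{k\neq i}e_k,\qquad v:=x'y''-x''y'.
\]
By \eqref{eq:double}, the coefficient of the first sum is
\[
u\,(\sigma''-n\theta)-(n-1)\,u'\sigma'+n(n-1)\,u''\sigma.
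\]
By \eqref{eq:W}, that of the second term is $n\,(u\theta-u'\sigma'+nv\sigma)$. The terms containing $\theta$ cancel, and we are left with
\begin{equation}\label{eq:coefB}
u\sigma''-(2p+1)\,u'\sigma'+\big(p(p+1)\,u''+(p+1)^2v\big)\,\sigma.
\end{equation}
By Lemma \ref{lem:transfer}, $\Psi$ defines a linear map $B_{x,y}:\cS^{p+1}\to\cS^p$.

It is enough to check \eqref{eq:key} on the coefficients, for $\tau$ a product of $p$ variables. For $\sigma=\tau w$, the expression \eqref{eq:coefB} equals
\begin{multline*}
uw\,\tau''+\big(2uw'-(2p+1)u'w\big)\tau'\\
+\big(uw''-(2p+1)u'w'+p(p+1)u''w+(p+1)^2vw\big)\tau.
\end{multline*}
The coefficient of $\partial_w\tau$ is $w\tau'-pw'\tau$. Hence those of $\partial_u\partial_w\tau$ and $\partial_{[u,w]}\tau$ are, respectively,
\begin{gather}
uw\,\tau''+\big((1-p)uw'-pu'w\big)\tau'+\big(p^2u'w'-puw''\big)\tau,\label{eq:dudw}\\
(uw'-u'w)\,\tau'-p\,(uw''-u''w)\,\tau.\notag
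\end{gather}
After subtracting the first of these expressions and $p+1$ times the second, what remains is
\[
(p+1)^2\,(uw''-u'w'+vw)\,\tau=(p+1)^2\,W(x,y,w)\,\tau,
\]
as required.
\end{proof}

\begin{corollary}\label{cor:socle}
Let $p\geq1$ and let $\tau\in\cS^p$ be such that $\tau\cdot L=0$. Then $W(x,y,w)\tau=0$ for all $x,y,w\in L$, and $\partial_u\partial_w\tau=0$ for all $u,w\in L'$.
\end{corollary}
\begin{proof}
The left-hand side of \eqref{eq:key} is zero. We sum the right-hand side over the cyclic permutations of $(x,y,w)$. By \eqref{eq:dudw} and \eqref{eq:cyc}, the first term gives $-p(p+1)W(x,y,w)\tau$. The second term gives zero by the Jacobi identity. We obtain
\[
(p+1)(2p+3)\,W(x,y,w)\,\tau=0,
\]
which is the first assertion.

By linearity, \eqref{eq:key} now reads
\[
\partial_u\partial_w\tau+(p+1)\,\partial_{[u,w]}\tau=0\qquad(u\in L',\ w\in L).
\]
If $w\in L'$ as well, we exchange $u$ and $w$ and subtract. This gives $(2p+3)\,\partial_{[u,w]}\tau=0$, and hence $\partial_u\partial_w\tau=0$.
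\end{proof}

\subsection{The kernel of the morphisms to Wronskian algebras}

\begin{theorem}\label{thm:positive}
Let $L$ be a Lie algebra satisfying \eqref{eq:st5}. For every $\zeta\in\kk(L)$ there exists $c\geq1$ such that
\[
[u_1,[u_2,\ldots[u_c,\zeta]\ldots]]=0\qquad\text{for all }u_1,\ldots,u_c\in L'.
\]
In particular, if the centraliser of $L'$ in $L$ is zero, then $L$ is special.
\end{theorem}
\begin{proof}
For $N\geq0$, let $T_N:=\{\zeta\in L:\ \zeta\cdot\cS^N=0\}$, so that $T_0=0$. By Lemma \ref{lem:torsion}, the first assertion will follow if we prove that
\begin{equation}\label{eq:descent}
(\ad L')^{N+1}\,T_N\subset T_{N-1}\qquad(N\geq1).
\end{equation}

We fix $\zeta\in T_N$. For every $s\in\cS^{N-1}$, Corollary \ref{cor:socle} applies to $\tau=\zeta\cdot s$. This has two consequences.
\begin{enumerate}
\item If $u,w\in L'$, then $\partial_u\partial_w(\zeta\cdot s)=0$.
\item If $s$ is obtained from an element of $\cS^{N-1}$ by applying at least $N$ derivations $\partial_u$ with $u\in L'$, then $\zeta\cdot s=0$.
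\end{enumerate}
The first is part of the corollary. The second is clear for $N=1$. For $N\geq2$, such an $s$ is a sum of products of $N-1$ factors, one of which has received at least two derivations and so belongs to $L''$. Hence $s$ is a sum of elements $W(x,y,z)\tilde s$ with $\tilde s\in\cS^{N-1}$, and
\[
\zeta\cdot W(x,y,z)\tilde s=W(x,y,z)(\zeta\cdot\tilde s)=0
\]
by the corollary.

Now let $u_1,\ldots,u_{N+1}\in L'$ and $s\in\cS^{N-1}$. By iterating the formula
\[
(\partial_u\xi)\cdot s=\partial_u(\xi\cdot s)-\xi\cdot\partial_us,
\]
we write $(\partial_{u_1}\cdots\partial_{u_{N+1}}\zeta)\cdot s$ as a signed sum of terms. In each term, $j$ of the derivations are applied to $s$, the result is multiplied by $\zeta$, and the other $N+1-j$ derivations are applied to this product. The terms with $j\leq N-1$ vanish by (1), and those with $j\geq N$ vanish by (2). This proves \eqref{eq:descent}.

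Finally, suppose that $\kk(L)$ contains an element $\zeta\neq0$, and take $c$ minimal for it. Then $(\ad L')^{c-1}\zeta$ contains a nonzero element which commutes with $L'$. This proves the last assertion.
\end{proof}

\begin{corollary}
Let $L$ be a Lie algebra satisfying \eqref{eq:st5}.
\begin{enumerate}
\item If $L$ is perfect, then its quotient by its centre is special.
\item {\rm(Pogudin--Razmyslov \cite{PR})} If $L$ is semiprime, then $L$ is special.
\end{enumerate}
\end{corollary}
\begin{proof}
By Gr\"un's lemma, the quotient of a perfect Lie algebra by its centre has trivial centre. It is also perfect, so Theorem \ref{thm:positive} applies to it.

If $L$ is semiprime, let $C$ be the centraliser of $L'$, which is an ideal. The ideal $C\cap L'$ is abelian, hence zero. Since $[C,C]\subset C\cap L'$, the ideal $C$ is abelian, hence zero.
\end{proof}

\begin{remark}{\rm
The examples of Sections \ref{sec:counter} and \ref{sec:axioms} are nilpotent. We do not know whether a Lie algebra satisfying \eqref{eq:st5} and having trivial centre is always special.
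}\end{remark}

\end{document}
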